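\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the deletion-contraction relations for the Las Vergnas polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Las Vergnas polynomial is an analogue of the Tutte polynomial for embedded graphs. Ellis-Monaghan and Moffatt extended it to graphs in pseudo-surfaces, and used matroid perspectives to show that it then has a complete set of deletion-contraction relations. Here we give a short, direct proof of their theorem. When a graph is drawn one edge at a time, a new edge may join two components or split a region, but it cannot do both. The exponents in the polynomial count the resulting three types of step, and the relations follow by drawing a chosen edge first, last, or in between. The proof uses no dual graphs, ribbon graphs or matroids.
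\end{abstract}

\maketitle

\section{Introduction}

In \cite{Las80}, Michel Las Vergnas studied a Tutte polynomial for matroid perspectives, and from it obtained a three-variable polynomial of cellularly embedded graphs. The polynomial of a perspective can be computed by deletion and contraction \cite[Theorem~5.3]{Las99}, but that recursion does not stay within the cellularly embedded graphs. Ellis-Monaghan and Moffatt \cite{EMM} overcame this by passing to graphs in pseudo-surfaces. Their main theorem gives relations that apply to every edge of such a graph, and so reduce its Las Vergnas polynomial to those of edgeless graphs.

The proof in \cite{EMM} is a translation into matroid theory. It constructs an abstract dual graph, computes the rank function of its bond matroid, shows that this matroid and the cycle matroid form a perspective, and checks compatibility with minors. It then identifies the isthmuses of the bond matroid, by cutting the pseudo-surface into pieces and inductively reassembling them, and finally applies Las Vergnas' recursion. Later work has placed the polynomial in more general theories. Krajewski, Moffatt and Tanasa \cite{KMT} showed that it is the canonical Tutte polynomial of a Hopf algebra (see also \cite{DFM}). Full recursions for polynomials that specialise to it have been obtained through delta-matroid perspectives \cite{MS}, coloured ribbon graphs \cite{HM} and, in the orientable case, packaged ribbon graphs \cite{MT}. A recent account of minors in pseudo-surfaces can be found in \cite{DEE}.

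Our aim is to show that the theorem needs none of these structures. We draw the graph one edge at a time, and observe that no edge can both join two components and split a region. It follows that each term of the polynomial is a product of weights, one for each edge, and that there is freedom in the order of drawing. Drawing an edge last gives the deletion term, and drawing it first gives the contraction term. Drawing it in between gives the two relations that have only one term. The whole proof consists of one lemma, one count and these three choices of order, and it relies on no result from the papers above. The matroidal statements of \cite{EMM}, including the description of the isthmuses, then follow in a few lines.

The closest precedent for this approach is \cite[Section~3]{KMT}. Order-independent products of one-edge weights appear there as uniform selectors, and they yield a two-term recursion for any canonical Tutte polynomial. Our three types of step correspond to the three one-edge graphs in pseudo-surfaces of that paper. Two other ingredients are classical: the boundary of a region is a cycle modulo two, and bridges and loops are handled for the Tutte polynomial by pairing $A$ with $A\cup\{e\}$ (see \cite[Chapter~X]{Bol}). What we add is the direct argument, in which the weights are read from the drawing and no intermediate object has to be built or matched with it.

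\section{Background on graphs in pseudo-surfaces}

In this section we fix notation and recall the definitions of \cite{EMM}. We write $e$ for $\{e\}$ where no confusion can arise.

\subsection{Embedded graphs and their minors}

A \emph{pseudo-surface} $\Sigma$ is a compact surface with finitely many pinch points. It may be non-orientable or disconnected, and it may have boundary. A \emph{graph in a pseudo-surface}, $G\subset\Sigma$, is a finite graph $G=(V,E)$ drawn without crossings in the interior of $\Sigma$, with a vertex at every pinch point.\footnote{It is tacit in \cite{EMM} that $G$ avoids the boundary, and the theorem requires this. A chord across a disc would be both a bridge and a quasi-loop, so Items (2) and (3) of Theorem~\ref{t.main} would give $x=y$.} We use only the usual local pictures of such a drawing. Near a vertex, $\Sigma$ consists of one or more discs glued at their centres, and the half-edges are radii. The interior of an edge has an open disc neighbourhood that meets no other part of $G$. The edge cuts this disc into two halves, which we call its \emph{sides}.

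For $A\subseteq E$, let $c(A)$ be the number of components of the graph $(V,A)$. The \emph{regions} of $(V,A)$ are the components of $\Sigma\setminus(V\cup A)$, and $\rho(A)$ is their number. We add a subscript when the graph needs to be specified.

The \emph{deletion} $G\backslash e\subset\Sigma$ is formed by erasing $e$ from the drawing. The \emph{contraction} $G/e\subset\Sigma/e$ is formed by collapsing $e$, with its ends, to a single vertex. Both are graphs in pseudo-surfaces, and for $A\subseteq E\setminus e$ we have
\begin{equation}\label{e.minors}
\begin{aligned}
c_{G\backslash e}(A)&=c_G(A), &\qquad c_{G/e}(A)&=c_G(A\cup e),\\
\rho_{G\backslash e}(A)&=\rho_G(A), &\qquad \rho_{G/e}(A)&=\rho_G(A\cup e).
\end{aligned}
\end{equation}
The last identity holds because the quotient map $\Sigma\to\Sigma/e$ is a homeomorphism away from the collapsed edge. The others are immediate.

An edge $e$ is a \emph{bridge} if $c(E\setminus e)>c(E)$, and a \emph{quasi-loop} if $\rho(e)>\rho(\emptyset)$. It is a \emph{quasi-bridge} if it is adjacent to only one region of $G$, that is, if both of its sides lie in the same region of $(V,E)$.

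\subsection{The polynomial}

\begin{definition}[{\cite{EMM}}]\label{d.L}
The \emph{Las Vergnas polynomial} of $G\subset\Sigma$ is
$L_{G\subset\Sigma}(x,y,z):=\sum_{A\subseteq E}w_G(A)$, where
\begin{equation}\label{e.term}
w_G(A):=(x-1)^{c(A)-c(E)}\,(y-1)^{\rho(A)-\rho(\emptyset)}\,z^{|E|-|A|-\rho(E)+\rho(A)+c(E)-c(A)}.
\end{equation}
\end{definition}

We abbreviate the polynomial to $L(G)$, the pseudo-surface being understood. In \cite{EMM} it is also written as the Tutte polynomial of a matroid perspective. We check in Section~\ref{s.mat} that the two expressions agree.

\section{Deletion and contraction by drawing edges}\label{s.proof}

We now give the proof. Throughout, $G=(V,E)$ is a graph in a pseudo-surface $\Sigma$. We begin with only the vertices in place, and draw the edges one at a time.

\subsection{Joins and splits}

\begin{definition}
Let $A\subseteq E$ and $e\in E\setminus A$. The \emph{step} that adds $e$ to $A$ is a \emph{join} if the ends of $e$ lie in different components of $(V,A)$, and a \emph{split} if the sides of $e$ lie in different regions of $(V,A\cup e)$. If it is neither, it is \emph{neutral}.
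\end{definition}

\begin{lemma}\label{l.steps}
A step lowers $c$ by one if it is a join, and otherwise leaves $c$ unchanged. It raises $\rho$ by one if it is a split, and otherwise leaves $\rho$ unchanged. No step is both a join and a split.
\end{lemma}

\begin{proof}
The claim about $c$ is clear. The space $\Sigma\setminus(V\cup A)$ is the union of the regions of $(V,A\cup e)$ and the open disc around the interior of $e$. So erasing $e$ merges the regions containing its sides and leaves the others alone. This gives the claim about $\rho$.

Now suppose that the step is a split. Colour the region of $(V,A\cup e)$ on one side of $e$ black, and all the other regions white. Let $B$ be the set of edges in $A\cup e$ whose sides have different colours, so that $e\in B$. In each of the discs at a vertex, the colour changes an even number of times as we go once around the centre. Hence every vertex has even degree in $(V,B)$. Such a graph has no bridge, so $e$ lies on a cycle in $B\subseteq A\cup e$, and the step is not a join.
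\end{proof}

Drawing more edges can only merge components and subdivide regions. The definitions of the special edges therefore read as follows.
\begin{enumerate}
\item[(a)] An edge is a bridge if and only if it is a join when drawn last. It is then a join whenever it is drawn.
\item[(b)] An edge is a quasi-loop if and only if it is a split when drawn first. It is then a split whenever it is drawn.
\item[(c)] An edge is a quasi-bridge if and only if it is not a split when drawn last.
\end{enumerate}
In particular, by (b) and (c), no quasi-loop is a quasi-bridge.

\begin{proposition}\label{p.product}
Let $A\subseteq E$. Draw the edges of $A$ in any order, calling these steps \emph{early}, and then the remaining edges in any order, calling these steps \emph{late}. Then $w_G(A)$ is the product of the weights of the steps, which are given by the following table.
\[
\begin{array}{l|ccc}
 & \textup{join} & \textup{split} & \textup{neutral}\\ \hline
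\textup{early} & 1 & y-1 & 1\\
\textup{late} & x-1 & 1 & z
\end{array}
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{l.steps} there are $\rho(A)-\rho(\emptyset)$ early splits. Of the $|E|-|A|$ late steps, $c(A)-c(E)$ are joins, a further $\rho(E)-\rho(A)$ are splits, and the rest are neutral. These counts give the three exponents in \eqref{e.term}.
\end{proof}

For example, consider the theta graph cellularly embedded in the torus, which is discussed in \cite{ACEMS,EMM}. It has one region, so no step is a split. In every order the first step is a join and the other two are neutral. Summing according to $|A|$ gives $L(G)=(x-1)z^2+3z^2+3z+1$.

\subsection{The relations}

We can now prove the theorem of Ellis-Monaghan and Moffatt.

\begin{theorem}[{\cite[Theorem~4.9]{EMM}}]\label{t.main}
For any graph $G\subset\Sigma$ in a pseudo-surface, and any edge $e$ of $G$,
\begin{enumerate}
\item $L(G)=L(G\backslash e)+L(G/e)$ when $e$ is neither a quasi-loop nor a quasi-bridge;
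\item $L(G)=x\,L(G\backslash e)$ when $e$ is a bridge;
\item $L(G)=y\,L(G\backslash e)$ when $e$ is a quasi-loop;
\item $L(G)=z\,L(G\backslash e)+L(G/e)$ when $e$ is a quasi-bridge that is not a bridge.
\end{enumerate}
Furthermore, $L(G)=1$ when $G$ has no edges.
\end{theorem}

\begin{proof}
The edgeless case is immediate from \eqref{e.term}. Otherwise $L(G)=D+C$, where
\[
D:=\sum_{A\subseteq E\setminus e}w_G(A)
\qquad\text{and}\qquad
C:=\sum_{A\subseteq E\setminus e}w_G(A\cup e).
\]
We compute these terms with Proposition~\ref{p.product}. By Lemma~\ref{l.steps}, the type of a step is determined by its effect on $c$ and $\rho$.

In the terms of $D$ the edge $e$ is late, and we draw it \emph{last}. By \eqref{e.minors}, the steps before it have the same types as in $G\backslash e$, so their weights multiply to $w_{G\backslash e}(A)$. The weight of the last step is given by (a) and (c), and we obtain
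\begin{equation}\label{e.D}
D=\begin{cases}
(x-1)\,L(G\backslash e) & \text{if $e$ is a bridge,}\\
z\,L(G\backslash e) & \text{if $e$ is a quasi-bridge but not a bridge,}\\
L(G\backslash e) & \text{if $e$ is not a quasi-bridge.}
\end{cases}
\end{equation}

In the terms of $C$ the edge $e$ is early, and we draw it \emph{first}. By \eqref{e.minors}, the steps after it have the same types as in $G/e$, so their weights multiply to $w_{G/e}(A)$. If $e$ is not a quasi-loop, then the first step has weight $1$ by (b), and so $C=L(G/e)$. Together with \eqref{e.D} this proves Items (1) and (4), since in neither case is $e$ a quasi-loop.

For the other two items, we draw $e$ \emph{in between} $A$ and $E\setminus(A\cup e)$. This one order computes both $w_G(A)$ and $w_G(A\cup e)$, and the only difference is whether $e$ counts as late or early. If $e$ is a bridge, its step is a join by (a), so $D=(x-1)C$. Then \eqref{e.D} gives $C=L(G\backslash e)$, and $L(G)=xC=x\,L(G\backslash e)$. If $e$ is a quasi-loop, its step is a split by (b), so $C=(y-1)D$. As $e$ is not a quasi-bridge, \eqref{e.D} gives $L(G)=yD=y\,L(G\backslash e)$.
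\end{proof}

\section{Relations with matroid perspectives}\label{s.mat}

The proof above is complete without matroids. We finish by showing that the matroidal results of \cite[Section~4]{EMM} can also be read from Lemma~\ref{l.steps}.

Two matroids $M$ and $M'$ on a set $E$, with rank functions $r$ and $r'$, form a \emph{perspective} $M\to M'$ if $r(B)-r(A)\geq r'(B)-r'(A)$ whenever $A\subseteq B\subseteq E$. The Tutte polynomial of the perspective \cite{Las80} is
\begin{equation}\label{e.T}
T_{M\to M'}(x,y,z)=\sum_{A\subseteq E}(x-1)^{r'(E)-r'(A)}(y-1)^{|A|-r(A)}z^{r(E)-r(A)-r'(E)+r'(A)}.
\end{equation}
Following \cite{EMM}, let $G^\dagger$ be the abstract graph whose vertices are the regions of $G\subset\Sigma$, and in which each $e\in E$ connects the regions containing its two sides. Let $M(G)$ be the bond matroid of $G^\dagger$, and let $M'(G)$ be the cycle matroid of $G$.

\begin{proposition}[{\cite{EMM}}]
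Let $G\subset\Sigma$ be a graph in a pseudo-surface.
\begin{enumerate}
\item $M(G)\to M'(G)$ is a perspective, and its Tutte polynomial is $L(G)$.
\item The loops of $M(G)$ are the quasi-loops of $G$, and its isthmuses are the quasi-bridges.
\item For every edge $e$, $M(G\backslash e)=M(G)\backslash e$ and $M(G/e)=M(G)/e$, and likewise for $M'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Erasing an edge merges the regions on its two sides, so $\rho(A)=c_{G^\dagger}(E\setminus A)$. The rank functions of $M(G)$ and $M'(G)$ are therefore
\begin{equation}\label{e.ranks}
r(A)=|A|-c_{G^\dagger}(E\setminus A)+c_{G^\dagger}(E)=|A|-\rho(A)+\rho(\emptyset)
\qquad\text{and}\qquad
r'(A)=|V|-c(A).
\end{equation}
By Lemma~\ref{l.steps}, a step increases $(r,r')$ by $(1,1)$ if it is a join, by $(1,0)$ if it is neutral, and by $(0,0)$ if it is a split. So we have a perspective, and substituting \eqref{e.ranks} into \eqref{e.T} gives Definition~\ref{d.L}.

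An element is a loop of $M(G)$ exactly when it does not raise $r$ if added first, and an isthmus exactly when it does raise $r$ if added last. Thus Item (2) restates (b) and (c).

Finally, \eqref{e.minors} and \eqref{e.ranks} give $r_{G\backslash e}(A)=r(A)$ and $r_{G/e}(A)=r(A\cup e)-r(e)$ for $A\subseteq E\setminus e$, and likewise for $r'$. These are the rank functions of the matroid minors in Item (3).
\end{proof}

\end{document}
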